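\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Deterministic Ruling Sets on Power Graphs:\\ Quadratic Domination Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a ruling set of the power graph $G^k$ can dominate the network $G$ if it has to be computed by a fast deterministic \congest algorithm. Maus, Peltonen and Uitto [PODC'23] compute a $k$-ruling set of $G^k$, that is, a set of nodes at pairwise distance more than $k$ that dominates $G$ within distance $k^2$, in $\Ot(k^2\log^4 n\log\Delta)$ rounds. We reduce the distance to $\lfloor(3k^2+2k)/4\rfloor$ and the number of rounds to $\Ot(k^2\log^3 n)$.

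Our main result is that the quadratic growth cannot be avoided. For all constants $k$ and $\beta<k/80$, computing a $\beta$-ruling set of $G^k$ deterministically takes $n^{\Omega(1)}$ rounds, even on graphs of constant diameter. For every $k\le\log\log n$, the best domination distance that a deterministic algorithm can guarantee in polylogarithmic time is $\Theta(k^2)$. Randomized algorithms reach distance $k$ in $O(k\log n)$ rounds.
\end{abstract}

\section{Introduction}

This paper gives upper and lower bounds for computing ruling sets of power graphs without randomness. The \emph{power graph} $G^k$ joins two nodes of $G$ whenever their distance is at most $k$. A \emph{$\beta$-ruling set of $G^k$} is a set of nodes at pairwise distance more than $k$ in $G$ such that every node of $G$ is within distance $\beta k$ of the set. For $\beta=1$ this is a maximal independent set (MIS) of $G^k$. More generally, a \emph{$(k+1,d)$-ruling set} has the same separation and has \emph{domination distance} $d$. Such sets serve as cluster centers, for instance in the shattering framework \cite{BEPS16} and in spanner constructions \cite{EM19}. The domination distance is then the radius of the clusters, so one wants it to be small.

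\paragraph{Power graphs in the \congest model.}
The network is an $n$-node graph $G$ of maximum degree $\Delta$ whose nodes have unique $O(\log n)$-bit identifiers. In each synchronous round a node may compute without restriction and send $O(\log n)$ bits to each neighbor. If the limit on messages is dropped, which gives the \local model, an MIS of $G^k$ can be found deterministically in $k\cdot\poly\log n$ rounds \cite{RG20}. If the limit is kept but random bits are allowed, Luby's algorithm \cite{Lub86,ABI86} finds one in $O(k\log n)$ rounds \cite[Section~8.1]{MPU23}. With small messages and no random bits, much less is known. The main theorem of Maus, Peltonen and Uitto \cite{MPU23} gives domination distance $k^2$ in $\Ot(k^2\log^4n\log\Delta)$ rounds. This raises the question of whether distance $O(k)$, or at least $o(k^2)$, is possible.

\subsection{Our contributions}

We first improve both the domination distance and the running time of \cite[Theorem~1.1]{MPU23}. The notation $\Ot(f)$ hides factors polylogarithmic in $f$.

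\begin{theorem}[Algorithm]\label{thm:upper}
For every $k\ge1$, possibly depending on $n$, a $\bigl(k+1,\lfloor(3k^2+2k)/4\rfloor\bigr)$-ruling set can be computed deterministically in $\Ot(k\log^3n+k^2\log^2n\log\Delta)$ rounds of \congest.
\end{theorem}

The distance equals $k^2$ for $k\le2$ and is smaller for all $k\ge3$. For $k=3,4,5$ it is $8,14,21$ in place of $9,16,25$. The running time drops by a factor of at least $\log n\log\Delta$, up to the factors hidden by $\Ot$.

Our main result shows that, as long as $k$ is not too large, any further gain in the distance is limited to a constant factor.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n$ be sufficiently large, let $\beta$ and $k$ be integers with $1\le\beta\le\frac1{34}\log\log n$ and $k>80\beta$, and put $\varepsilon=2^{-17\beta}$. Every deterministic \congest algorithm for $\beta$-ruling sets of $G^k$ needs at least $n^{\varepsilon}-k$ rounds. This holds even with messages of $n^\varepsilon/2$ bits and on connected graphs of diameter $k\cdot2^{O(\beta)}$.
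\end{theorem}

In this range $n^\varepsilon\ge2^{\sqrt{\log n}}$. The two theorems therefore give the following answer to the question above.

\begin{corollary}\label{cor:tight}
For $k\le\log\log n$, let $\beta^*(k)$ be the least integer $\beta\ge1$ for which a $\beta$-ruling set of $G^k$ can be computed deterministically in $\poly\log n$ rounds of \congest. Then
\[
k/80\;\le\;\beta^*(k)\;\le\;\lceil(3k+2)/4\rceil .
\]
In particular, the optimal domination distance is $\Theta(k^2)$. For constant $k$ the same bounds hold with $n^{o(1)}$ rounds in place of $\poly\log n$.
\end{corollary}

In the same range, the distance $k^2+k$ in the sparsification lemma of \cite[Lemma~3.1]{MPU23} is also optimal up to a constant factor, because a sparse dominating set can be turned into a ruling set at an additional distance of $k$ \cite[Lemma~6.3]{MPU23}.

\paragraph{What remains open.}
We do not determine the leading constant, and Theorem~\ref{thm:lower} says nothing about $k\le80$. For $\log\log n<k\le\poly\log n$ it forces $\beta=\Omega(\log\log n)$ in polylogarithmic time. The best upper bound there is $\beta=O(\min\{k,\log n/\log\log n\})$, and we do not close this gap.

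\subsection{Further related work}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Reference}&\textbf{Domination distance}&&\textbf{Rounds}\\\hline\hline
\cite{Lub86,ABI86,MPU23}&$k$&rand.&$O(k\log n)$\\\hline
\cite{AGLP89,SEW13,KMW18}&$\beta k$&det.&$O(k\beta n^{1/\beta})$\\\hline
\cite{BG23}&$k$&det.&$\Delta^{O(k)}\log^*n$\\\hline
\cite{MPU23}&$k^2$&det.&$\Ot(k^2\log^4n\log\Delta)$\\\hline\hline
Theorem~\ref{thm:upper}&$\lfloor(3k^2+2k)/4\rfloor$&det.&$\Ot(k\log^3n+k^2\log^2n\log\Delta)$\\\hline
Theorem~\ref{thm:lower}&$\beta k$ with $\beta<k/80$&det.&$n^{\Omega(1)}$ for constant $k$\\\hline
\end{tabular}
\caption{Ruling sets with separation $k+1$ in \congest.}\label{tab}
\end{table}

\paragraph{Ruling sets and power graphs.}
Table~\ref{tab} lists the algorithms closest to ours. After \cite{MPU23}, Barenboim and Goldenberg \cite{BG23} gave faster deterministic simulations on $G^k$. Their MIS algorithm is efficient when $\Delta$ is small. The lower bounds for ruling sets in \cite{BBO22,BBKO22} hold in \local and are at most logarithmic in $n$. Polynomial \congest lower bounds on power graphs are known for optimization problems \cite{BCM20} and for verifying colorings \cite{FHN20}.

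\paragraph{Derandomization.}
Our algorithm keeps the plan of \cite{MPU23}, which is to sparsify one radius at a time and then compute an MIS. Fixing a seed by conditional expectations in \congest goes back to \cite{CPS17}, and we shorten the seeds by Newman's argument \cite{New91}. The idea of letting all clusters round at once, at the price of an additive error per neighboring cluster, is due to Ghaffari and Grunau \cite{GG23}. They use it in \local to prepare a step of Luby's algorithm.

\paragraph{Lower bounds for deterministic algorithms.}
Assadi, Chen and Sun \cite{ACS22} showed that a short summary of a random graph certifies only few non-edges. They iterated this observation to prove a one-pass streaming lower bound for coloring, and Ye \cite{Ye25} adapted it to independent sets. See also \cite{Sto23}. Our adversary starts from the same observation, but it has to cope with interaction and with a hierarchy of bottlenecks. Deterministic protocols that limit the communication of each player separately were studied by Chakrabarti and Kale \cite{CK16}. Our Lemma~\ref{lem:ghost} is a form of the double sampling argument of Vapnik and Chervonenkis \cite{VC71}.

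\section{Notation and probabilistic tools}

The network is $G=(V,E)$. Distances refer to $G$ unless stated otherwise, and $B_s(v)$ is the set of nodes at distance at most $s$ from $v$, including $v$. For numbers $x_u$ we write $x(S)=\sum_{u\in S}x_u$. The logarithm $\log$ has base two. Nodes know $n$, $k$ and $\Delta\ge2$, and $n$ exceeds a suitable constant.

\begin{lemma}[Short lists]\label{lem:list}
Let $\mathcal F$ be a finite family of $[0,1]$-valued functions on a finite probability space $\Omega$, and let $0<\delta<1$. There is a list of $J=O(\delta^{-2}\log(2|\mathcal F|))$ elements of $\Omega$, with $J$ a power of two, on which the average of each $f\in\mathcal F$ is within $\delta$ of $\ev f$.
\end{lemma}
\begin{proof}
By Hoeffding's inequality, $J$ independent samples fail with probability at most $2|\mathcal F|e^{-2J\delta^2}$.
\end{proof}

Nodes that know $\mathcal F$ and $\delta$ agree on such a list without communication, by taking the lexicographically first one. Here we use that local computation is free.

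\begin{lemma}[Double sampling]\label{lem:ghost}
Let $\mathcal U$ be a finite set and let $A:2^{\mathcal U}\to2^{\mathcal U}$ satisfy:
\begin{itemize}
\item[(i)] $A(Z)\subseteq A(Z')$ whenever $Z\subseteq Z'$;
\item[(ii)] for all $e$ and $Z$, we have $e\in A(Z)$ if and only if $e\in A(Z\cup\{e\})$.
\end{itemize}
Let $\Gamma,\Gamma'$ be independent random subsets of $\mathcal U$, each containing every element independently with probability $\gamma\in(0,1]$. For every $D\ge0$, with probability at least $1-2^{-D}$ over $\Gamma$,
\[
|\Gamma\cap A(\Gamma)|\le2\gamma\cdot\ev_{\Gamma'}|A(\Gamma\cup\Gamma')|+2D .
\]
\end{lemma}
\begin{proof}
Put $Z=\Gamma\cup\Gamma'$, $a=|\Gamma\cap A(Z)|$ and $a'=|\Gamma'\cap A(Z)|$. Given $Z$, its elements are independently in $\Gamma$ only, in $\Gamma'$ only, or in both, with probabilities $q$, $q$ and $1-2q$ for some $q\le1/2$. Since $\frac32q+\frac12q+\frac34(1-2q)\le1$, we get $\ev[(3/2)^a2^{-a'}]\le1$.

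By (i), $a\ge|\Gamma\cap A(\Gamma)|$. By (ii), for fixed $\Gamma$ the events $e\in\Gamma'$ and $e\in A(Z)$ are independent, so $\ev_{\Gamma'}a'=\gamma\,\ev_{\Gamma'}|A(Z)|$. Jensen's inequality and $3/2\ge\sqrt2$ now give
\[
\ev_\Gamma\Bigl[2^{\,|\Gamma\cap A(\Gamma)|/2\;-\;\gamma\,\ev_{\Gamma'}|A(Z)|}\Bigr]\le1 .
\]
The claim follows from Markov's inequality.
\end{proof}

\section{Technical overview}

\paragraph{The algorithm.}
As in \cite{MPU23}, we compute sets $V=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_{k-1}$, where $Q_s$ has few elements in balls of radius $s$, and finish with an MIS of $G^k[Q_{k-1}]$. In \cite{MPU23} step $s$ adds $2s$ to the domination distance. However, the ball $B_s(v)$ matters only if $v$ has to relay its content to a candidate within distance $k-s$. We can therefore deal with a crowded ball by deleting the candidates within distance $\min\{s,k-s\}$ of its center, and this costs only $\min\{2s,k\}$. The faster running time comes from seeds of $O(\log n)$ bits and from treating all colors of a network decomposition at once.

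\paragraph{The hard network.}
Take $m$ copies of a tree $T$ of height $L$, one for each \emph{point}. We regard a vertex of $T$ as a player who controls its $m$ copies. A leaf player holds a set of \emph{arcs} between points, and each arc is realized by a path of length $\Theta(k)$ between the two copies of that leaf. If two points have arcs to a common third point, then at most one of their trees can contain a node of the ruling set. So before the algorithm selects many points, it must rule out most of the arcs that leave them. A player can exchange only about $m$ messages per round with its parent.

\paragraph{The adversary.}
Initially all leaves hold the same random set of arcs, which is too large to be sent to a parent. Hence, for most points $p$, many further arcs leaving $p$ could be slipped into a leaf without changing what its parent has seen. The algorithm can destroy this freedom only for a small fraction of the points. Just before it does so for $p$, the adversary \emph{promotes} $p$: it inserts a denser random set of arcs leaving $p$ below the players of height one, using a different child for each arc. The same argument now applies one level higher, and so on. Essentially only the points that were promoted $L$ times can be selected. The new arcs are kept inside rapidly shrinking sets of points. As a result, some point is at least $L$ arcs away from everything selected, which is distance $\Omega(Lk)$ in $G$. The construction allows $L=\Theta(k)$.

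\paragraph{Keeping the input sparse.}
Inserting one arc without changing a transcript may force many other changes, for example if the player has sent a hash of its input. Over all players, these changes could make the graph of arcs dense and destroy the distance bound. We therefore require all of them to lie in one sparse random \emph{envelope} that is common to all players. Lemma~\ref{lem:ghost} shows that enough arcs remain insertable under this restriction.

\section{Communication tools}

We use the following network decomposition, which \cite{MPU23} derives from \cite{GGH23}.

\begin{theorem}[{\cite[Theorem~A.1]{MPU23}}]\label{thm:nd}
For every $r\ge1$, a deterministic \congest algorithm partitions $V$ into clusters and colors them with $\chi=O(\log n\log\log n)$ colors in $\Ot(r\log^3n)$ rounds, with the following properties. Distinct clusters of one color are at distance more than $r$. Each cluster is contained in a tree of radius $O(r\log n)$ in $G$, and each edge lies in at most one tree per color.
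\end{theorem}

We compute this decomposition once, with $r=2k$, and append each node's color to its identifier. The \emph{zone} of a cluster consists of all nodes within distance $k$ of it. Zones of one color are disjoint. In $O(k\chi)$ rounds we build, for each color, a breadth-first forest that connects each zone to its cluster.

\begin{lemma}[Choosing from a list]\label{lem:choose}
Fix a list of length $J\le\poly(n)$, a power of two. Suppose that every node holds, for each zone containing it, a function from the list to $O(\log n)$-bit integers. In $\Ot(k\log n\log J)$ rounds, all clusters can simultaneously find an entry at which the sum of the functions of their zone is at least its average over the list, and announce it to their zone.
\end{lemma}
\begin{proof}
Each cluster halves its list $\log J$ times, always keeping a half with the larger total. A total is computed along the forest and then along the cluster's tree. Numbers are sent in two's complement, one bit at a time and starting with the least significant bit, so the additions can be pipelined. This takes $O(k\log n)$ time slots in which every edge carries at most one bit per color. A slot takes $O(\lceil\chi/\log n\rceil)$ rounds. The decisions travel back in the same way.
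\end{proof}

Call a probability \emph{admissible} if it is $0$ or a power of two in $[1/(16n),1]$. Let $\Omega$ be the uniform space of all maps from identifiers to strings of $\lceil\log n\rceil+4$ bits. A map $\omega\in\Omega$ \emph{picks} a node of probability $2^{-i}$ if the node's string begins with $i$ zeros, and never picks a node of probability $0$. Let $\lambda=\Ot(\log^2n)$ be the least power of two that is at least $15\chi\ln n$.

\begin{lemma}[Sampling]\label{lem:sample}
Let every node $u$ have an admissible probability $x_u$. Let every node $v$ know at most two sets $S\subseteq B_k(v)$, including the identifiers and probabilities of their members. In $\Ot(k\log^2n)$ rounds one can deterministically compute $Z\subseteq\{u:x_u>0\}$ such that all these sets satisfy
\[
\bigl||Z\cap S|-x(S)\bigr|\le x(S)/2+\lambda .
\]
Each node learns whether it is in $Z$, and learns $Z\cap S$ for its own sets.
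\end{lemma}
\begin{proof}
Let $S_c$ be the part of $S$ with color $c$. If it is nonempty, it lies in a single cluster, whose zone contains $v$. Say that $\omega$ \emph{fails} on $S_c$ if the number of picked members differs from $\mu=x(S_c)$ by more than $t=\mu/2+15\ln n$. By Bernstein's inequality this has probability at most $2\exp(-t^2/(2\mu+2t/3))\le2e^{-t/5}\le2n^{-3}$.

There are $2^{\poly(n)}$ sets of identifiers labeled with admissible probabilities. Lemma~\ref{lem:list} with $\delta=n^{-3}$ gives a list of length $\poly(n)$ in which at most a $3n^{-3}$ fraction of the entries fail on any one of them. A cluster is responsible for at most $2n$ parts, so its average number of failures is below one. By Lemma~\ref{lem:choose}, applied to minus the number of failures, every cluster finds an entry with no failure. Let $Z$ consist of the nodes picked by the entry of their own cluster. Summing the errors over the $\chi$ colors proves the bound.
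\end{proof}

\section{Sparsification of Power Graphs}

\begin{definition}
For $0\le s<k$, a set $Q\subseteq V$ is \emph{$s$-sparse} if $|B_j(v)\cap Q|\le13\lambda$ for all $j\le s$ and all nodes $v$ with $\dist(v,Q)\le k-j$.
\end{definition}

The set $V$ is $0$-sparse, and every subset of an $s$-sparse set is $s$-sparse.

\begin{lemma}[Flooding]\label{lem:flood}
Let $1\le s\le k$, let $Q$ be $(s-1)$-sparse, and let each node of $Q$ have an $O(\log n)$-bit message. In $O(k\lambda)$ rounds every node $v$ with $\dist(v,Q)\le k-s$ can learn the identifiers and messages of $B_s(v)\cap Q$. This set has at most $13\lambda(\Delta+1)$ elements.
\end{lemma}
\begin{proof}
A breadth-first search of depth $k$ gives the distances to $Q$. For $j=0,\dots,s-1$, every node $w$ with $\dist(w,Q)\le k-j$ sends $B_j(w)\cap Q$, with the messages, to its neighbors. Each value of $j$ takes $O(\lambda)$ rounds. If $\dist(v,Q)\le k-j-1$, then $v$ and all its neighbors are among these senders, and $B_{j+1}(v)\cap Q$ is the union of their sets.
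\end{proof}

\begin{lemma}[One sparsification step]\label{lem:step}
Let $1\le s<k$ and let $Q$ be $(s-1)$-sparse. In $\Ot(k\log^2n\log\Delta)$ rounds one can compute an $s$-sparse set $Q'\subseteq Q$ such that every node of $Q$ is within distance $\min\{2s,k\}$ of $Q'$.
\end{lemma}
\begin{proof}
Put $r=\min\{s,k-s\}$, so that $s+r=\min\{2s,k\}$. We maintain a set $A$ of active nodes, initially $Q$. A node $v$ is \emph{relevant} if $\dist(v,A)\le r$. There is one stage for each $D=D_0,D_0/2,\dots,8\lambda$, where $D_0$ is the least power of two that is at least $13\lambda(\Delta+1)$. This makes $O(\log\Delta)$ stages. The invariant is that at the start of stage $D$, every relevant $v$ has $|B_s(v)\cap A|\le D$. It holds initially by Lemma~\ref{lem:flood}.

In a stage with $D>8\lambda$, every relevant $v$ learns $B_s(v)\cap A$ by Lemma~\ref{lem:flood}. We apply Lemma~\ref{lem:sample} to these sets, with probability $8\lambda/D$ on $A$ and $0$ elsewhere, and obtain $Z_D\subseteq A$. In the last stage we take $Z_D=A$. In both cases all nodes within distance $s+r$ of $Z_D$ then leave $A$. The output is $Q'=\bigcup_DZ_D$. The running time and the domination property follow directly.

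\textbf{Invariant.} If $D>8\lambda$ and a relevant $v$ has $|B_s(v)\cap A|>D/2$, then $|B_s(v)\cap Z_D|\ge2\lambda-\lambda>0$. All active nodes in $B_r(v)$ are thus removed, and $v$ ceases to be relevant. So the invariant holds for $D/2$.

\textbf{Sparsity.} Only the radius $j=s$ has to be checked. A node $v$ that is relevant in stage $D$ has $|B_s(v)\cap Z_D|\le\frac32\cdot8\lambda+\lambda=13\lambda$. Now suppose that $\dist(v,Q')\le k-s$ and $B_s(v)\cap Q'\ne\emptyset$. Then some $p\in Q'$ has $\dist(v,p)\le r$. If $p\in Z_D$, then $v$ was relevant in stage $D$. Every node of $B_s(v)\cap Q'$ is within distance $s+r$ of $p$, whereas nodes chosen in different stages are more than $s+r$ apart. Hence $B_s(v)\cap Q'\subseteq Z_D$, and the bound $13\lambda$ applies.
\end{proof}

\section{The Deterministic Ruling Set Algorithm (Theorem~\ref{thm:upper})}

It remains to compute an MIS on the sparse set. We derandomize Luby's algorithm in two steps, following the outline of \cite{GG23}.

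\begin{lemma}\label{lem:mis}
If $Q$ is $(k-1)$-sparse, an MIS of $G^k[Q]$ can be computed deterministically in $\Ot(k\log^3n)$ rounds.
\end{lemma}
\begin{proof}
Let $H$ be the subgraph of $G^k[Q]$ induced by the undecided nodes, and let $e_H$ be its number of edges. We describe a phase of $\Ot(k\log^2n)$ rounds that removes at least $e_H/2000$ edges, so $O(\log n)$ phases suffice. By Lemma~\ref{lem:flood} with $s=k$, every node of $H$ can announce an $O(\log n)$-bit message to its $H$-neighbors in $O(k\lambda)$ rounds. A phase uses a constant number of such announcements.

Isolated nodes join the MIS and leave $H$. Order the other nodes by their degree $d_v$ in $H$, with ties broken by identifier. Let $N^-(v)$ and $N^+(v)$ be the earlier and the later neighbors of $v$. Call $v$ \emph{good} if $|N^-(v)|\ge d_v/3$. Any other node has $|N^-(v)|\le|N^+(v)|/2$, so at least half of the edges have a good later endpoint. Thus $\sum_{v\text{ good}}d_v\ge e_H/2$. Let $y_u$ be the power of two in $(1/(2d_u),1/d_u]$. Then $y(N^-(v))\ge1/6$ for good $v$, and $y(N^+(v))\le1$ for all $v$.

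\textbf{Partial rounding.} Put $M=32\lambda$. Apply Lemma~\ref{lem:sample} to the sets $N^\pm(v)$, with $x_u=My_u$ if $y_u<1/M$ and $x_u=0$ for all other nodes. Let $z_u=y_u$ if $y_u\ge1/M$, let $z_u=1/M$ if $u\in Z$, and let $z_u=0$ otherwise. Each of the sets satisfies $|z(S)-y(S)|\le y(S)/2+1/32$. Hence $z(N^-(v))\ge1/20$ for good $v$, and $z(N^+(v))\le2$ for all $v$.

From now on we omit the nodes with $z_u=0$ from the sets $N^\pm(v)$. For good $v$, let $S_v$ be the shortest prefix of $N^-(v)$, in the order of identifiers, with $z(S_v)\ge1/20$. Then $z(S_v)\le2$. The sets $S_v$ and $N^+(v)$ have at most $2M$ elements each. Every good $v$ announces the last identifier in $S_v$, so each node knows which sets $S_v$ contain it.

\textbf{The estimator.} Suppose that some nodes are marked, and let $X_u\in\{0,1\}$ indicate whether $u$ is. A marked node with no marked later neighbor joins the MIS, and it leaves $H$ together with its neighbors. Define
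\[
\Phi=\sum_{v\text{ good}}d_v\Bigl(\sum_{u\in S_v}X_u-\sum_{\{u,u'\}\subseteq S_v}X_uX_{u'}-\sum_{u\in S_v}\sum_{w\in N^+(u)}X_uX_w\Bigr),
\]
where $u\ne u'$ in the middle sum. The bracket is at most $1$, and it is at most $0$ unless a node of $S_v$ joins. So at least $\Phi/2$ edges are removed. Suppose each $u$ is marked independently with probability $z_u/8$, and put $\zeta=z(S_v)/8\in[1/160,1/4]$. The bracket then has expectation at least $\zeta-\zeta^2/2-\zeta/4\ge1/320$. Therefore $\ev\Phi\ge e_H/640$.

\textbf{Fixing the marks.} Each bracket has at most $8M^2$ terms, so the absolute values of all coefficients sum to at most $16M^2e_H$. Let $v$ own the terms of its first two sums, and let $u$ own the terms $X_uX_w$ of the third sums. An owner knows its terms, and their variables belong to nodes within distance $k$ of it.

Apply Lemma~\ref{lem:list} with $\delta=1/(2^{15}\chi M^2)$ to all events stating that one or two given identifiers, with given admissible probabilities, are picked. There are $\poly(n)$ such events, so the list has length $\poly\log n$. We go through the colors in order, and each cluster marks its nodes according to one entry of the list.

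When color $c$ is processed, substitute in $\Phi$ the fixed values for the variables of earlier colors and the expectations for those of later colors. The remaining variables of an owner all lie in one cluster, whose zone contains the owner. All values are multiples of $(8M)^{-2}$. By Lemma~\ref{lem:choose}, each cluster of color $c$ chooses an entry for which the total of the terms owned in its zone is at least its average over the list. The owners learn the entry and hence the new marks. The conditional expectation of $\Phi$ drops by at most $16\delta M^2e_H$ per color. At the end, $\Phi\ge e_H/640-e_H/2048\ge e_H/1000$. This part takes $\chi\cdot\Ot(k\log n\log\log n)=\Ot(k\log^2n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute the decomposition of Theorem~\ref{thm:nd}. Starting from $V$, apply Lemma~\ref{lem:step} for $s=1,\dots,k-1$, and apply Lemma~\ref{lem:mis} to the result. This takes $\Ot(k\log^3n+k^2\log^2n\log\Delta)$ rounds. The output is independent in $G^k$, and its domination distance is at most
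\[
\sum_{s=1}^{k-1}\min\{2s,k\}+k=\Bigl\lfloor\frac{3k^2+2k}{4}\Bigr\rfloor.\qedhere
\]
\end{proof}

\section{The Lower Bound (Theorem~\ref{thm:lower})}

We prove the following statement and choose its parameters at the end of the section.

\begin{proposition}\label{prop:main}
Let $L\ge2$, $h\ge1$, $R\ge\max\{h,2^{10L}\}$ and $n\ge R^{18(L+1)3^L}$ be integers. No deterministic algorithm with $R$-bit messages computes a $\bigl(6(L+h)+3,\;L(2h+1)-1\bigr)$-ruling set within $R-L-h$ rounds on all connected $n$-node graphs of diameter $O(3^Lh)$.
\end{proposition}

Here every message is a string of exactly $R$ bits, one of which may stand for silence. Throughout the section we put
\[
K_j=R^{6\cdot3^j}\quad(0\le j\le L),\qquad m=K_L,\qquad \theta_j=64^{-(j+1)}\quad(0\le j<L),\qquad \eta=L/m .
\]
We have $K_{j+1}=K_j^3$, $\theta_j\ge1/R$ and $\eta+m^{-3}<\theta_j/4$. Moreover $m^{3L+3}=R^{18(L+1)3^L}\le2^R$, because both $18(L+1)3^L$ and $\log R$ are at most $\sqrt R$.

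\subsection{The network}

Let $P=\{1,\dots,m\}$ be the set of \emph{points}. An \emph{arc} is an element of $P^2$. Let $T$ be the complete $m^3$-ary tree of height $L$. Its vertices are called \emph{players}, and $T_j$ is the set of players of height $j$, so $T_0$ is the set of leaves. Fix also a balanced $R$-ary tree on $P$, called the \emph{backbone}. It has depth $O(3^L)$ and serves only to keep the network connected and its diameter small.

A \emph{stub} is a pendant path with $h$ edges, and its free end is its \emph{tip}. Each point $p$ has a tree $V_p$, its \emph{gadget}. The gadget contains a copy $\{(p,v):v\in T\}$ of $T$, whose root is the \emph{center} of $p$. We attach the following stubs.
\begin{itemize}
\item For each leaf $\ell$ of $T$ and each arc $e=(p,u)$, a pair of stubs, one at $(p,\ell)$ and one at $(u,\ell)$.
\item For each backbone edge, a pair of stubs at the two centers.
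\item One further stub at each center, the \emph{tail} of the point.
\end{itemize}
This gives at most $7hm^{3L+2}\le m^{3L+3}\le n$ nodes. We reach exactly $n$ nodes by adding pendant nodes to one center. All identifiers are fixed and known to the algorithm. Every gadget has depth $L+h$.

An \emph{input} $x$ assigns a set of arcs $x_\ell$ to each leaf $\ell$. A player \emph{holds} an arc if the arc is assigned to some leaf of the player's subtree. In the network $G_x$, the two tips belonging to $(\ell,e)$ are joined by an edge if and only if $e\in x_\ell$. The two tips of a backbone edge are always joined. We call these joining edges \emph{links}. Every $G_x$ is connected and has diameter $O(3^Lh)$. Let $H_x$ be the undirected graph on $P$ formed by the backbone and all arcs that occur in $x$.

\begin{lemma}[Distances]\label{lem:dist}
(a) If $(p,u)$ and $(p',u)$ both occur in $x$, then every node of $V_p$ is within distance $6(L+h)+2$ of every node of $V_{p'}$.

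(b) If $p$ and $p'$ have distance at least $L$ in $H_x$, then the tip of the tail of $p$ has distance at least $L(2h+1)$ from $V_{p'}$.
\end{lemma}
\begin{proof}
For (a), pass through at most three gadgets and two links. For (b), a shortest path uses at least $L$ links. Each tip is incident to at most one link, so each of these links is preceded by a segment between two different tips of one gadget. Such a segment has at least $2h$ edges.
\end{proof}

\paragraph{Transcripts.}
Suppose that an algorithm contradicts Proposition~\ref{prop:main}. After it stops, we spend $L+h$ rounds to tell each center whether its gadget contains a node of the output. If it does, we call the point \emph{selected}. Thus the selected points are determined by the states of the centers after round $R$.

Let $v$ be a player other than the root. Its \emph{region} consists of all nodes $(p,w)$ with $w$ in the subtree of $v$, together with the stubs attached to them. Exactly $m$ edges leave the region, namely the copies of the edge from $v$ to its parent. The \emph{$\tau$-round transcript} of $v$ records all messages on these edges in rounds $1,\dots,\tau$. It has at most $2mR^2$ bits.

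An \emph{assignment below $v$} gives a set of arcs to each leaf of the subtree of $v$. It \emph{fits} a transcript $\pi$ if the region, started with this assignment and fed the incoming messages of $\pi$, sends the outgoing messages of $\pi$.

\begin{lemma}[Cut and paste]\label{lem:paste}
Let $\pi$ be the $\tau$-round transcript of $v$ on input $x$, and overwrite $x$ below $v$ by an assignment that fits $\pi$. Then the states of all nodes outside the region of $v$ are unchanged up to the end of round $\tau$. In particular, these nodes send the same messages as before in rounds $1,\dots,\tau+1$.
\end{lemma}
\begin{proof}
The initial states outside the region do not change. Suppose that the messages across the cut agree with $\pi$ before round $\sigma\le\tau$. Then the outside is in the same state as before, so it sends the same messages in round $\sigma$. The region sends the messages of $\pi$ in round $\sigma$ because the assignment fits. Induction on $\sigma$ completes the proof.
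\end{proof}

For a set $W$ of arcs and an arc $e$, a \emph{$W$-witness for $e$ at $(v,\pi)$} is an assignment below $v$ that fits $\pi$, uses $e$, and uses no arc outside $W\cup\{e\}$.

\subsection{The adversary}

The adversary works in steps $\tau=1,\dots,R$ and produces inputs $x^0,x^1,\dots,x^R$. We first describe the objects it maintains.

\paragraph{Ranks and blocks.}
For $0\le j<L$, split $P$ into $K_j$ intervals of equal length, the \emph{$j$-blocks}. For $j<L-1$, each $j$-block consists of $K_j^2$ many $(j+1)$-blocks, which we number by their \emph{position} $1,\dots,K_j^2$ in it. Every point has a \emph{rank} in $\{0,\dots,L\}$, which starts at $0$ and never decreases. When $p$ reaches a rank $j<L$, it receives a $j$-block $U_j(p)$, and these blocks are nested. We let $U_0(p)$ be the first $0$-block. Put $Y_j(p)=\{p\}\times U_j(p)$. Let $X_j^\tau$ be the union of the sets $Y_j(p)$ over all points that have rank at least $j$ at the start of step $\tau$. The index $\tau=R+1$ refers to the end of the process.

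\paragraph{Samples and the envelope.}
For $0\le j<L$, a \emph{$j$-sample} contains each arc independently with probability $\gamma_j=K_{j+1}/m$. Note that $\gamma_j|Y_j(p)|=K_j^2$. The adversary draws one \emph{main} $j$-sample $\Gamma_j$, and $R^3$ \emph{spare} $j$-samples for each step. All samples are independent. Let $\Gamma_j^\tau$ be the union of $\Gamma_j$ and the spare $j$-samples of steps $1,\dots,\tau$. The \emph{envelope} is
\[
W^0=\emptyset,\qquad W^\tau=\bigcup_{j<L}\bigl(X_j^\tau\cap\Gamma_j^\tau\bigr)\quad(1\le\tau\le R).
\]
It grows with $\tau$. In the initial input $x^0$, every leaf has the set $X_0^1\cap\Gamma_0$.

\paragraph{Insertable arcs.}
For $\tau\ge1$ let $\pi_v^\tau$ be the $\tau$-round transcript of $v$ on $x^{\tau-1}$, and let $\pi_v^0$ be empty. Let $A_v^\tau$ be the set of arcs that have a $W^\tau$-witness at $(v,\pi_v^\tau)$. In particular $A_v^0=P^2$. Let $a_j^\tau(e)$ be the fraction of players $v\in T_j$ with $e\in A_v^\tau$. For a set $Y$ of arcs, $\bar a_j^\tau(Y)$ is the average of $a_j^\tau(e)$ over $e\in Y$.

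\paragraph{Step $\tau$.}
Before the first step all players are \emph{untouched}. Step $\tau$ starts from $x^{\tau-1}$ and has two parts. Whenever there is a choice, the adversary takes the lexicographically first option.
\begin{enumerate}
\item \emph{Promotion.} For each $j<L$, let $F_j^\tau$ be the set of points $p$ that have rank $j$ at the start of the step and satisfy $\bar a_j^\tau(Y_j(p))<\theta_j$. These points get rank $j+1$. If $j+1<L$, choose for each of them a $(j+1)$-block $U_{j+1}(p)\subseteq U_j(p)$ with
\begin{equation}\label{eq:block}
\bar a_j^{\tau-1}(Y_{j+1}(p))\ge\theta_j/2 ,
\end{equation}
in such a way that the blocks chosen for $F_j^\tau$ use at most $R^3$ different positions.
\item \emph{Insertion.} Go through all $j<L-1$, $p\in F_j^\tau$, $e\in\Gamma_{j+1}\cap Y_{j+1}(p)$ and $w\in T_{j+1}$. If $w$ has an untouched child $v$ with $e\in A_v^{\tau-1}$, take one such child and overwrite the input below it by a $W^{\tau-1}$-witness for $e$ at $(v,\pi_v^{\tau-1})$. All players in the subtree of $v$ become \emph{touched}.
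\end{enumerate}
The resulting input is $x^\tau$. Promotion looks at round $\tau$, whereas insertion uses the freedom that was still available after round $\tau-1$.

\begin{lemma}[Invariants]\label{lem:inv}
For every outcome of the samples the blocks can be chosen as required, and the following hold after step $\tau$, for $0\le\tau\le R$.
\begin{itemize}
\item[\textbf{I1}] All arcs of $x^\tau$ lie in $\bigcup_j(X_j^{\tau+1}\cap\Gamma_j^\tau)$.
\item[\textbf{I2}] At most an $\eta$ fraction of each $T_j$ is touched.
\item[\textbf{I3}] For every untouched non-root player $v$, the $\tau$-round transcript of $v$ on $x^\tau$ is $\pi_v^\tau$.
\item[\textbf{I4}] Every point $p$ of rank $j<L$ satisfies $\bar a_j^\tau(Y_j(p))\ge\theta_j$.
\end{itemize}
\end{lemma}
\begin{proof}
All four statements are clear for $\tau=0$. Assume that they hold for $\tau-1$.

\textbf{Choice of blocks.} Let $p\in F_j^\tau$ with $j+1<L$. By I4 for $\tau-1$, at least a $\theta_j/2$ fraction of the positions in $U_j(p)$ satisfy \eqref{eq:block}. A sequence of $R^3$ random positions misses all of them with probability at most $e^{-R^2/2}<1/m$. So one such sequence serves all points of $F_j^\tau$.

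\textbf{I1.} A witness that is inserted in step $\tau$ uses only arcs of $W^{\tau-1}$ and one arc of $X_{j+1}^{\tau+1}\cap\Gamma_{j+1}$.

\textbf{I2.} Each pair $(w,e)$ is considered at most once in the whole process, because a point reaches each rank only once. So at most $m^2$ of the $m^3$ children of any player are chosen for overwriting. The path from the root to a random player of $T_j$ meets a chosen child with probability at most $L/m$.

\textbf{I3.} We claim that throughout the step, every currently untouched $v$ has the $\tau$-round transcript $\pi_v^\tau$ on the current input. This is true at the start by definition. By I3 for $\tau-1$, the first $\tau-1$ rounds of this transcript are $\pi_v^{\tau-1}$. Hence Lemma~\ref{lem:paste} applies to each overwrite, with $\tau-1$ rounds. If a player remains untouched, both ends of its $m$ cut edges lie outside the overwritten region. Its transcript is therefore unchanged up to and including round $\tau$.

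\textbf{I4.} This holds by definition for points that are not promoted. For the other points we show that, for every arc $e$ and every $j<L-1$,
\begin{equation}\label{eq:up}
a_{j+1}^\tau(e)\ge a_j^{\tau-1}(e)-\eta .
\end{equation}
Let $v\in T_j$ be untouched at the start of the step, let $e\in A_v^{\tau-1}$, and let $w$ be the parent of $v$. Consider the input obtained from $x^{\tau-1}$ by placing a $W^{\tau-1}$-witness for $e$ below $v$. By Lemma~\ref{lem:paste}, the $\tau$-round transcript of $w$ is still $\pi_w^\tau$. By I1 for $\tau-1$, all arcs lie in $W^\tau\cup\{e\}$. So the part of this input below $w$ shows that $e\in A_w^\tau$. The fraction of $T_{j+1}$ that has such a child is at least the fraction of such children in $T_j$, which proves \eqref{eq:up}. Together with \eqref{eq:block}, it gives $\bar a_{j+1}^\tau(Y_{j+1}(p))\ge\theta_j/4\ge\theta_{j+1}$ for $p\in F_j^\tau$.
\end{proof}

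\subsection{Few points are promoted}

We first show that a point of rank $j$ contributes many random arcs to a typical player of height $j$.

\begin{lemma}\label{lem:hold}
With probability at least $0.9$, the following is true for all $j<L$, all $0\le\tau\le R$ and all points $p$ of rank at least $j$ after step $\tau$. On average over $w\in T_j$, the player $w$ holds at least $8\theta_jK_j^2$ arcs of $\Gamma_j\cap Y_j(p)$ in $x^\tau$.
\end{lemma}
\begin{proof}
We define weights $c(e)\in[0,1]$ for $e\in Y_j(p)$. If $j=0$, put $c(e)=1-\eta$. If $j\ge1$ and $p$ reached rank $j$ in step $\sigma$, put $c(e)=\max\{0,a_{j-1}^{\sigma-1}(e)-\eta\}$. In both cases the average weight is at least $16\theta_j$; for $j\ge1$ this follows from \eqref{eq:block}.

We claim that in $x^\tau$ each $e\in\Gamma_j\cap Y_j(p)$ is held by at least a $c(e)$ fraction of $T_j$. For $j=0$, all untouched leaves hold it. For $j\ge1$, at least a $c(e)$ fraction of the players $w\in T_j$ have a child $v$ with $e\in A_v^{\sigma-1}$ that is still untouched after step $\tau$. For such a $w$, step $\sigma$ inserted $e$ below some child $v'$. No later overwrite takes place at $v'$ or below it, since those players are touched. None takes place at $w$ or above it, since $v$ is untouched. So $w$ still holds $e$.

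The process does not inspect the arcs of $\Gamma_j$ that leave $p$ until $p$ has reached rank $j$ and $U_j(p)$ has been chosen. By then the weights are fixed. Conditioned on the history up to that moment, $\sum_{e\in\Gamma_j\cap Y_j(p)}c(e)$ is a sum of independent $[0,1]$-valued variables with mean at least $16\theta_jK_j^2\ge R^2$. By the Chernoff bound, it is below half its mean with probability at most $e^{-R^2/8}$. A union bound over the $Lm$ pairs $(j,p)$ finishes the proof.
\end{proof}

The next lemma is the only place where the limit on the message size is used.

\begin{lemma}\label{lem:few}
With probability at least $0.7$, we have $|F_j^\tau|\le2R^3m/K_j^2$ for all $j<L$ and $1\le\tau\le R$.
\end{lemma}
\begin{proof}
The transcripts and the ranks depend on $\Gamma_j$, so we take a union bound over their possible values.

\textbf{Scenarios.} A \emph{scenario} consists of a step $\tau$, a height $j<L$, a player $v\in T_j$, a $\tau$-round transcript $\pi$, a rank and nested blocks for every point, and a set $F$ of points of rank $j$. The smallest block of a point determines its other blocks. So the number of scenarios is at most
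\[
R\cdot|T|\cdot2^{2mR^2}\cdot\bigl((L+1)m\bigr)^m\cdot2^m\le2^{3mR^2}.
\]
The ranks and blocks of a scenario determine sets $X_0,\dots,X_{L-1}$ as above, and the set $Y=\bigcup_{p\in F}Y_j(p)$. For $Z\subseteq P^2$, let $W(Z)$ be the set $\bigcup_i(X_i\cap\Gamma_i^{\tau-1})$, computed with $Z$ in place of the main sample $\Gamma_j$. Let $A(Z)$ be the set of arcs of $Y$ that have a $W(Z)$-witness at $(v,\pi)$.

Fix a scenario and all samples other than $\Gamma_j$. Then $A$ is a fixed map. It has property (i) of Lemma~\ref{lem:ghost} because $W(Z)$ grows with $Z$. It has property (ii) because a witness for $e$ may use $e$ in any case. Apply that lemma with $D=4mR^2$. With probability at least $1-2^{-mR^2}\ge0.9$, all scenarios satisfy
\begin{equation}\label{eq:ghost}
|\Gamma_j\cap A(\Gamma_j)|\le2\gamma_j\sum_{e\in Y}q_v(e)+8mR^2 ,
\end{equation}
where $q_v(e)$ is the probability, over a new $j$-sample $\Gamma'$, that $e$ has a $W(\Gamma_j\cup\Gamma')$-witness at $(v,\pi)$. This probability is defined for every arc and does not depend on $F$.

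\textbf{Spare samples.} Now take $\pi=\pi_v^\tau$ and the actual ranks and blocks at the start of step $\tau$. The numbers $q_v(e)$ are then determined by the main samples and the spare samples of earlier steps. Each spare $j$-sample $\Gamma'$ of step $\tau$ is independent of those and satisfies $W(\Gamma_j\cup\Gamma')\subseteq W^\tau$. So an arc with $q_v(e)\ge\theta_j$ is missing from $A_v^\tau$ with probability at most $(1-\theta_j)^{R^3}\le e^{-R^2}$. There are at most $R|T|m^2\le R2^R$ triples $(\tau,v,e)$. With probability at least $0.9$, all of them satisfy
\begin{equation}\label{eq:spare}
q_v(e)\le\mathbf 1[e\in A_v^\tau]+\theta_j .
\end{equation}

\textbf{Counting.} Assume \eqref{eq:ghost}, \eqref{eq:spare} and the conclusion of Lemma~\ref{lem:hold}. Take $F=F_j^\tau$, which we may assume to be nonempty. Then $\gamma_j|Y|=K_j^2|F|$ and $\bar a_j^\tau(Y)<\theta_j$. The part of $x^{\tau-1}$ below $v$ fits $\pi_v^\tau$, and by I1 it uses only arcs of $W(\Gamma_j)$. Hence every arc of $\Gamma_j\cap Y$ that $v$ holds in $x^{\tau-1}$ belongs to $A(\Gamma_j)$. Averaging \eqref{eq:ghost} over $v\in T_j$ gives
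\[
8\theta_jK_j^2|F|\;\le\;2\gamma_j|Y|\bigl(\bar a_j^\tau(Y)+\theta_j\bigr)+8mR^2\;\le\;4\theta_jK_j^2|F|+8mR^2 .
\]
Therefore $|F|\le2mR^2/(\theta_jK_j^2)\le2R^3m/K_j^2$.
\end{proof}

\subsection{The selected points do not dominate}

By the Chernoff bound, with probability at least $0.9$ all in-degrees and out-degrees in all $j$-samples are at most $2K_{j+1}$, for every $j$. Fix an outcome of the samples that has this property and satisfies Lemma~\ref{lem:few}. Let $S$ be the set of selected points on the input $x^R$, and let $H=H_{x^R}$.

For $1\le j\le L$, let $P_j$ consist of the points $p$ of final rank at least $j$ together with, if $j<L$, all points of their blocks $U_j(p)$. Put $\mu_j=R^5m/K_{j-1}^2$. In one step, at most $2R^3m/K_{j-1}^2$ points reach rank $j$. Their new blocks use at most $R^3$ of the $K_{j-1}^2$ positions, so they cover at most $R^3m/K_{j-1}^2$ points. Summing over the $R$ steps,
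\begin{equation}\label{eq:Pj}
|P_j|\le3R^4m/K_{j-1}^2\le\mu_j/2 .
\end{equation}

\begin{lemma}\label{lem:small}
$|S|\le\mu_L$.
\end{lemma}
\begin{proof}
Let $p$ have final rank $j<L$. Call $u\in U_j(p)$ \emph{open for $p$} if $a_j^R((p,u))\ge\theta_j/2$. By I4, at least a $\theta_j/2$ fraction of $U_j(p)$ is open for $p$. These are at least $m/(2RK_{L-1})$ points.

Suppose that $u$ is open for two distinct points $p,p'\in S$ of ranks $j,j'<L$. By I2 there is an untouched $v\in T_j$ with $(p,u)\in A_v^R$. The subtree of one child of the root contains an $m^{-3}$ fraction of $T_{j'}$, and $\eta+m^{-3}<\theta_{j'}/2$. So there is also an untouched $v'\in T_{j'}$ with $(p',u)\in A_{v'}^R$ in the subtree of a different child of the root. Overwrite $x^R$ below $v$ and then below $v'$ by the two witnesses. By I3 and Lemma~\ref{lem:paste}, applied twice with $R$ rounds, the final states of the centers do not change. So $p$ and $p'$ are both selected on the new input. By Lemma~\ref{lem:dist}(a), the output then contains two nodes at distance at most $6(L+h)+2$. This contradicts the correctness of the algorithm.

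The sets of open points are thus disjoint, and $S$ contains at most $2RK_{L-1}$ points of rank below $L$. This is at most $\mu_L/2=R^5K_{L-1}/2$. By \eqref{eq:Pj}, there are at most $\mu_L/2$ points of rank $L$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $1\le j<L$. If $S'\subseteq P$ has at most $\mu_{j+1}$ points, then its closed neighborhood in $H$ has at most $\mu_j$ points.
\end{lemma}
\begin{proof}
By I1, every edge of $H$ is a backbone edge or comes from an arc of $X_i^{R+1}\cap\Gamma_i^R$ for some $i$. If $i\ge j$, both ends lie in $P_j$, because the blocks are nested. With respect to all other edges, the closed neighborhood of a point has size at most
\[
1+(R+1)+\sum_{i<j}4(R^4+1)K_{i+1}\le R^5K_j .
\]
Using \eqref{eq:Pj}, $K_j=K_{j-1}^3$ and $K_{j-1}\ge R^6$, we see that the closed neighborhood of $S'$ has size at most
\[
\frac{\mu_j}2+R^5K_j\,\mu_{j+1}=\frac{\mu_j}2+\frac{R^{10}m}{K_j}=\frac{\mu_j}2+\frac{R^5}{K_{j-1}}\,\mu_j\le\mu_j .\qedhere
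\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:small} and $L-1$ applications of Lemma~\ref{lem:grow}, at most $\mu_1=m/R^7$ points are within distance $L-1$ of $S$ in $H$. So some point $p$ has distance at least $L$ from $S$. The output lies in the gadgets of $S$. By Lemma~\ref{lem:dist}(b), the tip of the tail of $p$ has distance at least $L(2h+1)$ from the output. Hence the algorithm fails on $G_{x^R}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm takes $t<n^\varepsilon-k$ rounds. Put
\[
L=6\beta,\qquad h=\lfloor(k-2)/6\rfloor-L,\qquad R=\lfloor n^\varepsilon\rfloor .
\]
Since $k>80\beta$, we have $h\ge1$. Since $t+k\le R$, we have $h\le R$ and $t\le R-L-h$. The bound on $\beta$ gives $n^\varepsilon\ge2^{\sqrt{\log n}}$ and $2^{10L}\le\log^2n$. So for large $n$ we have $R\ge2^{10L}$, and every message can be encoded in $R$ bits. Also $18(L+1)3^L=18(6\beta+1)729^\beta\le2^{17\beta}$, and hence $n\ge R^{18(L+1)3^L}$.

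Finally, $k+1\ge6(L+h)+3$, and $h\ge(k-7)/6-6\beta$ gives
\[
L(2h+1)\ge6\beta\Bigl(\frac k3-12\beta-\frac43\Bigr)=\beta k+\beta(k-72\beta-8)>\beta k .
\]
A $\beta$-ruling set of $G^k$ is therefore a ruling set of the kind that Proposition~\ref{prop:main} excludes. The networks used there have diameter $O(3^Lh)=k\cdot2^{O(\beta)}$.
\end{proof}

\end{document}
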